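\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[comma]{natbib}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{\bf Ranking Profit Sharing Contracts by an Exchange Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A resource is auctioned to risk averse or risk neutral buyers with interdependent values, and the winner later shares his profit with the seller. Abhishek, Hajek, and Williams showed for the second price and English auctions that expected revenue rises with the seller's share, that sharing losses as well raises it further, and that a linear contract is optimal when the marginal share is capped. We give a short, self-contained proof of this ranking in its full generality. Earlier proofs handle risk aversion through single crossing. We instead let two independent copies of the price-setting buyer exchange part of their payments, which calls only for concavity and Jensen's inequality. One such exchange covers all the comparisons in both auctions. We also give a short proof that a small share remains profitable when the winner's effort is hidden.
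\end{abstract}

\section{Introduction}\label{sec:intro}

The seller of a spectrum license or an oil lease can collect money twice: once at the auction, and again when the winner has developed the resource. The second payment is governed by a \emph{profit sharing contract} (PSC). Buyers foresee it and revise their bids, so its effect on total revenue is not evident.

Two contracts are of particular interest. A \emph{profit only sharing contract} (POSC) gives the seller a fraction $\alpha$ of any gain. A \emph{profit and loss sharing contract} (PLSC) gives him that fraction of gains and losses alike. The main theorem of \citet{AHW13}, henceforth AHW, consists of the following statements about the second price and English auctions.
\begin{enumerate}[(i)]
\item Every PSC yields at least the expected revenue of a one-time payment.
\item Among PSCs whose marginal share never exceeds $\alpha$, the PLSC with share $\alpha$ yields the most. In particular, it yields at least as much as the POSC with that share.
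\item Expected revenue from a PLSC is strictly increasing in $\alpha$.
\item Expected revenue from a POSC is nondecreasing in $\alpha$.
\end{enumerate}
We deduce all four from one inequality between four values of the utility function. Once the standard equilibrium has been described, the entire proof is Lemma~\ref{lem:exchange} and Appendix~\ref{app:main}.

\textbf{Related work:} That contingent payments can raise revenue was observed by \citet{Hansen85} and developed by \citet{DKS05} into a ranking of securities by steepness. The plan of comparing two contracts at the price-setting signal, and then raising the signal to the winner's, comes from this literature. \citet{Orrillo26} gives a recent treatment for risk neutral buyers with monotone likelihood ratios. \citet{FH22} study the insurance that steep securities offer to risk averse buyers.

Risk aversion is the difficult part of the theorem. AHW treat it in four separate lemmas. Each constructs an auxiliary price at which two contracts have equal expected payments, checks that the resulting profits cross once, and invokes a lemma of \citet{Ohlin69}.

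The closest work is the sequel \citet{AHW15}. For values in a compact interval, it unifies comparisons of this kind under the name \emph{strong steepness}. Its concavity step is a variant of Ohlin's lemma for equal expected utilities, derived from the crossing of two distribution functions and the slope of the utility at the crossing.\footnote{This account of the sequel's appendix is from memory. No proof below depends on it.} We take from these two papers the idea that the difference between two payment schedules should be nondecreasing in the value; see in particular Section~3.3 of AHW. Our observation is that this same monotonicity disposes of risk aversion directly, so that single crossing need not enter at all.

The exchange we use is the classical two-point step behind rearrangement inequalities \citep{Lorentz53}. It expresses the familiar fact that a sum is riskiest when its terms move together \citep{Kaas02}. Lemma~\ref{lem:exchange} also follows from Ohlin's lemma, and we do not claim it as a new inequality. The contribution is the shorter route to the auction theorem.

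\textbf{Outline of this paper:} Section~\ref{sec:model} sets up the model. Section~\ref{sec:auctions} treats the two auctions together and states the ranking. Section~\ref{sec:discussion} compares the proof and the statements with earlier ones. Section~\ref{sec:pa} adds hidden effort, and Section~\ref{sec:conclusions} concludes. The propositions are proved in the appendices.

\section{Model and Notation}\label{sec:model}

The model is that of AHW, which builds on \citet{MW82}. There are $N\ge2$ buyers. Buyer $n$ sees a private signal $Y_n$ and has a real value $X_n$, which becomes public only after he wins. The signals lie in an interval $\mathcal I$ and have a joint density that is positive on $\mathcal I^N$. Values may be unbounded and need not have a density. The words ``increasing'' and ``decreasing'' are meant strictly.

\begin{assumption}\label{as:sym}
The law of $(X_n,Y_n,\mathbf Y_{-n})$ does not depend on $n$ or on the order of the rival signals $\mathbf Y_{-n}$.
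\end{assumption}

\begin{assumption}\label{as:dep}
For increasing $h$, the quantity $\E[h(X_1)\mid Y_n\in[a_n,b_n]\text{ for all }n]$, when it exists, is increasing in $a_1$ and $b_1$ and nondecreasing in the other endpoints.\footnote{As in AHW's use of this assumption, an interval may be a single point or may extend to the lower end of $\mathcal I$.}
\end{assumption}

The seller is risk neutral. The buyers share a concave increasing utility $u:\R\to\R$ with $u(0)=0$, and $\E[u(X_1)\mid\mathbf Y=\mathbf y]>0$ for every $\mathbf y$. As in AHW, the expectations and conditional expectations of values, payments, and utilities of profit are taken to be finite.

A PSC is a function $\phi:\R\to\R$ such that $\phi(0)=0$, $\phi$ is nondecreasing, and $w-\phi(w)$ is increasing. Such a function is continuous. A winner with value $x$ who buys at the auction price $b$ pays $b+\phi(x-b)$ in total. Prices may be negative, and losers get zero. This class contains all of AHW's admissible contracts, as well as the one-time payment $\phi=0$. For $\alpha\in[0,1)$, the POSC is $\phi(w)=\alpha[w]^+$, where $[w]^+=\max\{w,0\}$, and the PLSC is $\phi(w)=\alpha w$.

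The price is set either by a second price auction or by an English auction with a rising clock and public, irrevocable exits. Let $Z_1\ge\dots\ge Z_{N-1}$ be the ordered signals of buyer 1's rivals, and put
\[
T\triangleq\begin{cases}Z_1&\text{in the second price auction,}\\ (Z_1,\dots,Z_{N-1})&\text{in the English auction.}\end{cases}
\]
Throughout, $t$ is a realization of $T$ and $z$ is its first coordinate. We write $\E_{y,t}$ for expectation given $Y_1=y$ and $T=t$. Thus $\E_{z,t}$ describes a buyer who is tied with his strongest rival.

\section{The Second Price and English Auctions with a Profit Sharing Contract}\label{sec:auctions}

\subsection{Equilibrium}

This subsection reproduces the construction of \citet{MW82}, as adapted by AHW, to keep the paper self-contained.

\begin{lemma}\label{lem:fosd}
If $h$ is increasing, then $\E_{y,t}[h(X_1)]$ is increasing in $y$ and nondecreasing in $t$. If $h$ is nondecreasing, it is nondecreasing in both.
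\end{lemma}
\begin{proof}
By symmetry, the condition $T=t$ may be replaced by $Y_2=z$ and $Y_3,\dots,Y_N\le z$ in the second price auction, and by $\mathbf Y_{-1}=t$ in the English auction. Assumption~\ref{as:dep} then gives the first claim. For the second, apply the first to $h(x)+\epsilon x$ and let $\epsilon\downarrow0$.
\end{proof}

Let $p_\phi(t)$ be the price $b$ at which a tied buyer is indifferent to winning:
\begin{equation}\label{eq:price}
\E_{z,t}\big[u\big(X_1-b-\phi(X_1-b)\big)\big]=0.
\end{equation}
The integrand is continuous and decreasing in $b$ and has the sign of $X_1-b$. By monotone convergence, the expectation is continuous and decreasing in $b$ and takes both signs. So there is exactly one solution. By Lemma~\ref{lem:fosd}, it is increasing in $z$ and nondecreasing in any other coordinates of $t$.

\begin{lemma}\label{lem:eq}
Each auction has a symmetric equilibrium in which, null events aside, buyer 1 wins exactly when $Y_1>Z_1$, at the price $p_\phi(T)$.
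\end{lemma}
\begin{proof}
In the second price auction, a buyer with signal $y$ bids $p_\phi(y)$. In the English auction with $k$ buyers active, he plans to leave at $p_\phi(y,\dots,y,q_1,\dots,q_{N-k})$. Here $y$ appears $k-1$ times, and $q_1\ge\dots\ge q_{N-k}$ are the signals inferred from earlier exits. By the monotonicity of $p_\phi$, buyers leave in the order of their signals, and each exit reveals a signal.

Suppose the rivals play this way. Whatever buyer 1 does, $(Y_1,T)$ determines whether he wins, and he can win only at the price $p_\phi(T)$. By \eqref{eq:price} and Lemma~\ref{lem:fosd}, his expected utility from winning, given $(Y_1,T)$, has the sign of $Y_1-Z_1$. The prescribed strategy wins exactly when this is positive, so it is a best response.
\end{proof}

These are the equilibria that AHW compare. By symmetry, the seller's expected total revenue is
\begin{equation}\label{eq:rev}
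R(\phi)\triangleq\E\big[p_\phi(T)+\phi\big(X_1-p_\phi(T)\big)\bigm| Y_1>Z_1\big].
\end{equation}
We write $R^{posc}(\alpha)$ and $R^{plsc}(\alpha)$ for its values at the POSC and the PLSC.

\subsection{Revenue ranking}

The next lemma is the only step of the ranking that uses concavity.

\begin{lemma}\label{lem:exchange}
Let $g$ and $d$ be nondecreasing functions, and let $V$ be a real random variable with $g(V)$ and $d(V)$ integrable. If $\E[u(g(V))]=\E[u(g(V)+d(V))]=0$, then $\E[d(V)]\ge0$.
\end{lemma}
\begin{proof}
Let $V'$ be an independent copy of $V$. Write $G,D,G',D'$ for $g(V),d(V),g(V'),d(V')$. Then
\begin{equation}\label{eq:swap}
u(G+D)+u(G'+D')\le u(G+D')+u(G'+D).
\end{equation}
Indeed, by symmetry we may suppose $V\ge V'$. The amount $D-D'\ge0$ then adds no more to the concave function $u$ at $G+D'$ than at the lower point $G'+D'$, and this is \eqref{eq:swap}. Take expectations,\footnote{Both terms on the right of \eqref{eq:swap} are integrable. Each has an integrable upper bound, since $u$ lies below an affine function, and \eqref{eq:swap} gives their sum an integrable lower bound.} divide by two, and apply Jensen's inequality to $D'$, which is independent of $G$:
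\[
0=\E[u(G+D)]\le\E[u(G+D')]\le\E\big[u(G+\E[D])\big].
\]
If $\E[D]$ were negative, the last term would be less than $\E[u(G)]=0$.
\end{proof}

To interpret the lemma, let $G$ be a tied buyer's profit under one contract, and let $D$ be the rebate, possibly negative, that he gets by moving to another. Two copies of this buyer exchange rebates. The larger rebate now goes to the poorer copy, which can only raise their expected utility. Replacing each rebate by its mean can only raise it again. A sure rebate that does the buyer no harm must be nonnegative.

We can now state the main theorem. Appendix~\ref{app:main} derives it from Lemma~\ref{lem:exchange} by writing down the rebate in each case.

\begin{proposition}[AHW]\label{prop:main}
In both auctions, the following hold for every PSC $\phi$ and all $0\le\alpha<\beta<1$.
\begin{enumerate}[(i)]
\item $R(\phi)\ge R(0)>0$.
\item If $\phi(w+\delta)-\phi(w)\le\alpha\delta$ for all $w$ and all $\delta\ge0$, then $R(\phi)\le R^{plsc}(\alpha)$. In particular, $R^{posc}(\alpha)\le R^{plsc}(\alpha)$.
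\item $R^{plsc}(\alpha)<R^{plsc}(\beta)$.
\item $R^{posc}(\alpha)\le R^{posc}(\beta)$.
\end{enumerate}
\end{proposition}

AHW also describe the two terms of \eqref{eq:rev} separately. The ranking does not need this, but we include it for completeness. Call the expectations of these terms the \emph{auction revenue} and the \emph{sharing revenue}. Say that there is \emph{residual risk} if, for a set of $t$ of positive probability, $X_1$ is not almost surely constant given $Y_1=z$ and $T=t$. Appendix~\ref{app:stages} proves the following.

\begin{proposition}\label{prop:stages}
The following hold in both auctions.
\begin{enumerate}[(i)]
\item Under a POSC, auction revenue is nonincreasing in $\alpha$, and decreasing if there is residual risk. Sharing revenue is increasing in $\alpha$ and positive for $\alpha>0$.
\item Under a PLSC, auction revenue is positive and nondecreasing in $\alpha$. It is increasing if there is residual risk and $u$ is strictly concave. Sharing revenue is positive for $\alpha>0$.
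\end{enumerate}
\end{proposition}

\section{Discussion}\label{sec:discussion}

\noindent\textbf{Where the saving comes from:} A crossing argument uses only the fact that the rebate changes sign once. Under Assumption~\ref{as:dep}, however, passing from the tied buyer to the winner already calls for a monotone rebate. The extra generality of single crossing is therefore never used in this theorem. Using monotonicity in both steps removes the auxiliary prices, the crossing point, the comparison of distribution functions, and every reference to a slope of $u$. It also requires no bound on the values.

\medskip
\noindent\textbf{Correspondence with the original statements:} Proposition~\ref{prop:main} contains every assertion about total revenue in Propositions~1--5 of AHW, under the same hypotheses and with the same strict inequalities. Proposition~\ref{prop:stages} contains the remaining assertions of those propositions, with two necessary qualifications. First, their Propositions~1(i) and 4(i) call the POSC auction revenue decreasing without mentioning residual risk. If $X_n=Y_n$, with independent signals uniform on $[1,2]$, the price is $Z_1$ for every $\alpha$. Second, their Proposition~4(ii) calls the PLSC auction revenue increasing. For linear $u$, the price is $\E_{z,t}[X_1]$ for every $\alpha$. Neither point affects the ranking. We do not revisit their results on uniqueness and refinement of equilibrium, or their comparison of the two auction formats.

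\section{Principal-Agent Relationship and the PLSC}\label{sec:pa}

AHW supplement the ranking with a model of hidden effort. Values are now bounded. The winner picks an effort $e$ from a compact interval, which raises the observed value to $X_1+e$ at a private cost $c(e)$. We assume only that $c$ is continuous. Under a PLSC and at the price $b$, his profit is
\[
(1-\alpha)(X_1-b)+\sigma(e)-\alpha e,\qquad\text{where }\sigma(e)\triangleq e-c(e).
\]
Whatever his information, he chooses some maximizer $e_\alpha$ of $\sigma(e)-\alpha e$. This only adds a constant to his profit. The construction in Lemma~\ref{lem:eq} therefore applies with that constant included inside $u$ in \eqref{eq:price}.

Let $R^{pa}(\alpha)$ be the resulting expected revenue, and define
\[
m(t)\triangleq\E_{z,t}[X_1],\qquad \Delta\triangleq\E[X_1-m(T)\mid Y_1>Z_1].
\]
Lemma~\ref{lem:fosd} gives $\Delta>0$.

\begin{proposition}\label{prop:pa}
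In both auctions, $R^{pa}$ has a finite right derivative at $\alpha=0$, and this derivative is at least $\Delta$.
\end{proposition}

This contains Proposition~6 of AHW, which they prove by implicit differentiation of the bid. Appendix~\ref{app:pa} uses instead the convexity of a risk premium of the kind studied by \citet{Pratt64}. Neither $u$ nor $c$ has to be differentiable.

\section{Conclusions}\label{sec:conclusions}

In each comparison, the extra payment under the seller's preferred contract is a nondecreasing function of the value. The exchange shows that its mean is nonnegative for a tied buyer, and positive dependence shows that its mean is no smaller for the winner. These two facts give the whole revenue ranking in both auctions.

\appendix

\section{Proof of Proposition \ref{prop:main}}\label{app:main}

Let $\phi$ and $\psi$ be PSCs. Fix $t$, write $a=p_\phi(t)$ and $b=p_\psi(t)$, and set
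\[
g(x)=x-b-\psi(x-b),\qquad d(x)=b+\psi(x-b)-a-\phi(x-a).
\]
The winner's profit is the increasing function $g$ under $\psi$, and it is $g+d$ under $\phi$. By \eqref{eq:price}, both profits have zero expected utility under $\E_{z,t}$. If $d$ is nondecreasing, Lemmas~\ref{lem:fosd} and~\ref{lem:exchange} therefore give
\[
\E_{y,t}[d(X_1)]\ \ge\ \E_{z,t}[d(X_1)]\ \ge\ 0\qquad\text{for all }y>z.
\]
The first inequality is strict if $d$ is increasing. Averaging over the event $Y_1>Z_1$ shows that $R(\psi)\ge R(\phi)$ if $d$ is nondecreasing for every $t$, and that $R(\psi)>R(\phi)$ if $d$ is increasing for every $t$. It remains to inspect $d$, which we write up to an additive constant.
\begin{enumerate}[(i)]
\item For $\phi=0$ and any $\psi$, it is $\psi(x-b)$, which is nondecreasing. Also $R(0)>0$, because $\E_{z,t}[u(X_1)]>0$ forces $p_0(t)>0$.
\item For $\psi$ the PLSC with share $\alpha$, it is $\alpha x-\phi(x-a)$, which is nondecreasing by hypothesis.
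\item For the PLSCs with shares $\alpha<\beta$, it is $(\beta-\alpha)x$, which is increasing.
\item For the POSCs with shares $\alpha<\beta$, it is $\beta[x-b]^+-\alpha[x-a]^+$. Since $\psi\ge\phi$, \eqref{eq:price} gives $b\le a$. The successive slopes are thus $0$, $\beta$, and $\beta-\alpha$, all nonnegative. \qed
\end{enumerate}

\section{Proof of Proposition \ref{prop:stages}}\label{app:stages}

Fix $t$ and $y>z$. Let $a$ and $b$ be the prices for the shares $\alpha<\beta$. By \eqref{eq:price} and Lemma~\ref{lem:fosd}, the winner's expected utility under $\E_{y,t}$ is positive. By Jensen's inequality, so is his expected profit.

(i) We saw above that $b\le a$. If $b=a$, then \eqref{eq:price} for the two shares forces $X_1\le a$ almost surely at the tie, and then indifference forces $X_1=a$. Residual risk thus gives $b<a$ with positive probability. Positive expected profit implies $\E_{y,t}\big[[X_1-a]^+\big]>0$, so
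\[
\beta\,\E_{y,t}\big[[X_1-b]^+\big]>\alpha\,\E_{y,t}\big[[X_1-a]^+\big]\ge0.
\]

(ii) Put $\theta=(1-\beta)/(1-\alpha)\in(0,1)$. Concavity gives $u(\theta w)\ge\theta u(w)$, strictly if $u$ is strictly concave and $w\ne0$. Taking $w=(1-\alpha)(X_1-a)$ yields $\E_{z,t}[u((1-\beta)(X_1-a))]\ge0$. Hence $b\ge a$, strictly if $u$ is strictly concave and $X_1$ is not constant at the tie. In particular, every PLSC price is at least $p_0(t)>0$. Finally, the sharing payment is $\alpha/(1-\alpha)$ times the winner's profit, so its mean is positive for $\alpha>0$.

Averaging over the event $Y_1>Z_1$ completes both parts. \qed

\section{Proof of Proposition \ref{prop:pa}}\label{app:pa}

For $\lambda\in\R$, let $\pi_t(\lambda)$ be the unique $\pi$ with
\[
\E_{z,t}\big[u\big(\lambda(X_1-m(t))+\pi\big)\big]=0.
\]
The left side is concave in $(\lambda,\pi)$ and is nonnegative exactly on the epigraph of $\pi_t$, so $\pi_t$ is convex. Moreover $0\le\pi_t(\lambda)\le K|\lambda|$, where $K$ is the length of the range of $X_1$ and the lower bound is Jensen's inequality. Hence $\Pi(\lambda)\triangleq\E[\pi_T(\lambda)\mid Y_1>Z_1]$ is a finite convex function on $\R$ with a minimum at $0$. Its left derivative $\Pi'_-(1)$ is therefore finite and nonnegative.

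Given $T$, the winner's profit is affine in $X_1$ with slope $1-\alpha$, and it has zero expected utility at the tie. It must then equal $(1-\alpha)(X_1-m(T))+\pi_T(1-\alpha)$. The seller receives the rest of the surplus $X_1+\sigma(e_\alpha)$, so
\begin{equation}\label{eq:pa}
R^{pa}(\alpha)=\E[X_1\mid Y_1>Z_1]+\sigma(e_\alpha)-(1-\alpha)\Delta-\Pi(1-\alpha).
\end{equation}

Adding the optimality inequalities for $e_\alpha$ and $e_\beta$ gives $(\beta-\alpha)(e_\alpha-e_\beta)\ge0$. So $e_\alpha$ has a limit $e_*$ as $\alpha\downarrow0$, and by continuity $e_*$ maximizes $\sigma$. Optimality of $e_\alpha$ now gives
\[
0\le\sigma(e_0)-\sigma(e_\alpha)=\sigma(e_*)-\sigma(e_\alpha)\le\alpha(e_*-e_\alpha)=o(\alpha).
\]
The right derivative of \eqref{eq:pa} at zero is thus $\Delta+\Pi'_-(1)\ge\Delta$. \qed

\end{document}
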